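\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{A recursive formula for hyperosculating curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

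\begin{abstract}
Let $X$ be a homogeneous variety. A rational curve of class $\beta$
hyperosculates a hypersurface if it meets it with contact order at least
$c_1(X)\cdot\beta$. We prove that this condition defines a prime divisor
in the space of jets of hypersurfaces, and we compute its class
recursively. This extends the formulas of Pl\"ucker for flexes, of Cayley
for sextactic points and of Salmon for flecnodes to rational curves of
every degree, in every dimension. On any smooth hypersurface which is not
uniruled, we obtain a divisor of known class containing all the rational
curves of class $\beta$. For example, the conics on a smooth surface of
degree $d\ge4$ in $\PP^3$ lie on its intersection with a surface of
degree $521d-1284$.
\end{abstract}
\maketitle

\section{Introduction}

Three classical formulas describe the points where a hypersurface of
degree $d$ is unusually well approximated by a rational curve. The flexes
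of a plane curve are cut out by a curve of degree $3d-6$. Its sextactic
points, where a conic has contact order $6$, are cut out in degree
$12d-27$ \cite{Ca}. The flecnodes of a surface in $\PP^3$, where a line
has contact order $4$, are cut out in degree $11d-24$ \cite{Sa}. The last
formula bounds the number of lines on the surface, because every such line
consists of flecnodes.

At a general point, the analogous problem is understood in all degrees.
Muratore \cite{Mu} found a recursion for the number of rational curves of
class $\beta$ in a homogeneous variety $X$ having contact order
$c_1(X)\cdot\beta-1$ with a hypersurface. It includes Darboux's $27$
conics \cite{Da}. Motivated by \cite{FLP}, he suggested that these conics
might be used to bound the number of conics on a surface. For this one
needs the locus where the contact goes up by one. We determine this locus
for every $X$ and every $\beta$.

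Throughout, $X=G/P$ is a complex projective homogeneous variety of
dimension $r\ge2$, with $G$ connected and semisimple. We put
$w_\beta:=c_1(X)\cdot\beta$. Let $\J$ be the variety of jets of
sufficiently high order of smooth hypersurfaces of $X$. A smooth
hypersurface $Y$ has a jet map $j_Y:Y\to\J$. We have
$\Pic\J=\Pic X\oplus\mathbb{Z}y$, where $j_Y^*y$ is the normal bundle
of $Y$.

\begin{defn}
A \emph{branch} of class $\beta$ is a map $f:\PP^1\to X$ of class $\beta$,
birational onto its image, with a marked point $p\in\PP^1$. It
\emph{hyperosculates} a jet $j=\{g=0\}$ at $f(p)$ if its contact order
$\ord_p(g\circ f)$ is at least $w_\beta$. We denote by $R_\beta\subset\J$
the closure of the set of jets hyperosculated by a branch of class $\beta$
with $f'(p)\neq0$.
\end{defn}

If there are no branches of class $\beta$, we put $[R_\beta]=0$. Let
$c_\beta\in\Q$ and $c'_\beta\in H^2(X,\Q)$ be the first two terms of the
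one-point descendant class \eqref{eq:I}, and let $H_m:=1+\frac12+\dots+\frac1m$.

\begin{thm}\label{thm:main}
Let $\beta\ne0$ be an effective curve class.
\begin{enumerate}
\item If there is a branch of class $\beta$, then $R_\beta$ is a prime
divisor. Outside a closed subset of $\J$ of codimension at least $2$, a
jet is hyperosculated by a branch of class $\beta$ if and only if it lies
in $R_\beta$. This branch is then unique, it is an immersion, and its
contact order is exactly $w_\beta$.
\item Define $A=\sum_{\gamma\ne0}A_\gamma q^\gamma$ by requiring, for all
effective $\gamma\ne0$,
\begin{equation}\label{eq:A}
[q^\gamma]\,(1+A)^{w_\gamma}=w_\gamma!\,c_\gamma ,
\end{equation}
and put
\begin{equation}\label{eq:B}
B:=\sum_{\gamma\ne0}\sum_{k\ge1}\frac{w_\gamma}{k}
\binom{k(w_\gamma-1)-1}{k-1}[R_\gamma]\,q^{k\gamma}.
\end{equation}
Then, in $\Pic\J\otimes\Q$,
\begin{equation}\label{eq:main}
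[q^\beta]\,(1+A)^{w_\beta}\bigl(B+y\log(1+A)\bigr)
=w_\beta!\,\bigl(c'_\beta+H_{w_\beta}c_\beta\,y\bigr).
\end{equation}
\end{enumerate}
\end{thm}

Equation \eqref{eq:A} is a form of Muratore's recursion. Equation
\eqref{eq:main} determines $[R_\beta]$ from the classes of lower degree.
The next result needs no generality assumption on the hypersurface.

\begin{thm}\label{thm:ruled}
Let $Y\subset X$ be a smooth irreducible hypersurface which is not
uniruled. Then $j_Y(Y)\not\subset R_\beta$, and the effective divisor
$j_Y^*R_\beta$ contains every irreducible rational curve of class $\beta$
lying on $Y$.
\end{thm}

For curves of degree $n$ in $\PP^r$ we write $[R_n]=a_ny-b_nh$, where $h$
is the hyperplane class.

\begin{cor}\label{cor:bound}
A smooth surface of degree $d\ge4$ in $\PP^3$ contains at most
$d(a_nd-b_n)/n$ irreducible rational curves of degree $n$. For $n=1,2,3$
the number $a_nd-b_n$ equals
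\[
11d-24,\qquad 521d-1284,\qquad 48392d-125568 .
\]
\end{cor}

The main difficulty is part (1) of Theorem \ref{thm:main}. A branch which
is singular at $p$ imposes fewer conditions on the hypersurface than a
smooth one. Moreover, the curves with a given singularity may form a family
of larger dimension than expected. So the usual count of parameters does
not exclude them. We do this in Proposition \ref{prop:singular}, by
comparing two bounds for a space of determinants. Multiple covers cannot be
excluded, and they account for the binomial coefficients in \eqref{eq:B}.

For lines in $\PP^r$ our results are known, see \cite{La,BDSW} and, for
higher contact orders, \cite{BW}. Guth and Zahl \cite{GZ} proved a flecnode
theorem for space curves of any bounded degree, in which the contact order
and the constants are not explicit. The symplectic version of the count at
a general point is due to McDuff and Siegel \cite{MS}. Contact order $3n$
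with a plane cubic was studied by Takahashi \cite{Ta}. We rely on
Gathmann's recursion \cite{Ga}, as \cite{Mu} does, and on the multiple
cover formula for surfaces of Gross, Pandharipande and Siebert \cite{GPS}.

Sections \ref{sec:K} and \ref{sec:G} collect what we need about stable
maps. In Section \ref{sec:H} we prove Theorem \ref{thm:main}(1) and
Theorem \ref{thm:ruled}. The formula is proved in Section \ref{sec:R},
and Section \ref{sec:App} treats projective spaces.

\section{Kontsevich Moduli Space and Branches}\label{sec:K}

We fix $\beta$, and we take jets of a fixed order $K\ge w_\beta$. The
variety $\J$ is a tower of affine bundles over the bundle of tangent
hyperplanes of $X$. We write $\gamma\le\beta$ if $\gamma\ne0$ is effective
and $\beta-\gamma$ is effective or zero. There are finitely many such
$\gamma$, and $w_\gamma\ge2$ for all of them.

The stack $\Mbar_{0,1}(X,\gamma)$ is smooth and irreducible of dimension
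$r+w_\gamma-2$, and the evaluation map $\ev$ is smooth \cite{FP,KP}. With
$\psi$ the cotangent class at the marked point, we put
\begin{equation}\label{eq:I}
I_\gamma:=\ev_*\Bigl(\frac1{1-\psi}[\Mbar_{0,1}(X,\gamma)]\Bigr)
=c_\gamma+c'_\gamma+\cdots\in H^0(X,\Q)\oplus H^2(X,\Q)\oplus\cdots .
\end{equation}

The branches of class $\gamma$ form an open subvariety $M^*_\gamma$. We
always use a coordinate $t$ on $\PP^1$ vanishing at $p$. Let $f$ be a
branch and $x=f(p)$. We denote by $\Gamma(f)$ the semigroup of the finite
orders $\ord_p(\varphi\circ f)$, for $\varphi\in\OO_{X,x}$. Its smallest
positive element is the \emph{multiplicity} of $f$. The ideal
\[
\mathfrak{a}_m(f):=\{\varphi\in\OO_{X,x}:\ord_p(\varphi\circ f)\ge m\}
\]
has colength $e_m(f):=\#\bigl(\Gamma(f)\cap[0,m)\bigr)$. Hence, for
$1\le m\le K+1$, the set of jets having contact order at least $m$ with
$f$ is either empty, or smooth and irreducible of dimension
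\begin{equation}\label{eq:count}
\dim\J-r+1-e_m(f).
\end{equation}

In a family of parameterized branches, each tangent vector to the base
gives a section $s$ of $f^*T_X$. For $r-1$ such sections, the determinant
\[
\Delta(s_1,\dots,s_{r-1}):=\det(f',s_1,\dots,s_{r-1})
\]
is a section of a line bundle of degree $w_\gamma-2$ on $\PP^1$. Therefore
\begin{equation}\label{eq:det}
\Delta=O(t^{w_\gamma-1})\quad\Longrightarrow\quad\Delta=0 .
\end{equation}
This is the usual degree estimate for curves with tangency conditions, as
in \cite{CH}. We also need a lower bound. Its first step is a lemma of
Arbarello and Cornalba \cite{AC}.

\begin{lem}\label{lem:span}
Let $S\subset M^*_\gamma$ be a smooth irreducible $G$-stable subvariety,
in which only finitely many branches have any given image. At a general
$f\in S$, the determinants $\Delta(s_1,\dots,s_{r-1})$ with
$s_i\in T_fS$ span a space of dimension at least $\dim S-r+2$.
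\end{lem}

\begin{proof}
Let $\overline N$ be the normal sheaf of $f$ modulo torsion. At a general
point, the map $T_fS\to H^0(\overline N)$ is injective. Otherwise we could
integrate a vector field in its kernel, and get a curve in $S$ along which
the image of $f$ is constant. Since $S$ is $G$-stable, $T_fS$ generates
$\overline N$ generically.

So it is enough to prove the following. If $V\subset H^0(\overline N)$
generates generically, then the image of $\bigwedge^{r-1}V$ in
$H^0(\det\overline N)$ has dimension at least $\dim V-r+2$. This is clear
if $\dim V=r-1$. Otherwise, choose a point $z$ and sections
$s_1,\dots,s_{r-1}\in V$ which form a basis at $z$. The subspace
$V_z\subset V$ of sections vanishing at $z$ contains some $s\ne0$. After
renumbering, $s,s_2,\dots,s_{r-1}$ generate generically. Hence so does the
hyperplane $V_z+\langle s_2,\dots,s_{r-1}\rangle$ of $V$. All its
determinants vanish at $z$, while $s_1\wedge\dots\wedge s_{r-1}$ does not.
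We conclude by induction on $\dim V$.
\end{proof}

\section{Gathmann Construction}\label{sec:G}

Let $Y\subset X$ be a smooth very ample hypersurface and let $m\ge1$.
Gathmann \cite{Ga} defines a closed substack
$\Mbar_{(m)}(\gamma)\subset\ev^{-1}(Y)$, with a virtual class of dimension
$r+w_\gamma-2-m$. Suppose that no non-constant component of a stable map
$f\in\ev^{-1}(Y)$ is mapped into $Y$. Then the connected component of
$f^{-1}(Y)$ containing $p$ is either $p$ or a contracted tree. The map
lies in $\Mbar_{(m)}(\gamma)$ exactly when the contact orders of the
non-constant components, at the points where they meet this set, add up to
at least $m$. In particular $\Mbar_{(1)}(\gamma)=\ev^{-1}(Y)$. The space
is empty for $m>Y\cdot\gamma$.

\begin{thm}[{\cite[Theorem 2.6]{Ga}}]\label{thm:Ga}
Suppose that $Y$ contains no rational curve of class at most $\gamma$, and
let $y$ be the class of its normal bundle. Then, in the Chow group of
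$\Mbar_{(m)}(\gamma)$,
\begin{multline*}
(m\psi+\ev^*y)\cdot[\Mbar_{(m)}(\gamma)]^{virt}
=[\Mbar_{(m+1)}(\gamma)]^{virt}\\
+\sum\frac{m_1\cdots m_l}{l!}
\bigl[\Mbar_{0,l+1}\times\bigl(\Mbar_{(m_1)}(\gamma_1)\times_Y\dots
\times_Y\Mbar_{(m_l)}(\gamma_l)\bigr)\bigr]^{virt}.
\end{multline*}
The sum is over $l\ge2$ and over the ordered decompositions
$\gamma=\sum\gamma_i$ and $m=\sum m_i$, with $\gamma_i\neq0$ and $m_i>0$.
\end{thm}

We restate the definition of the virtual class in a way suited to
deformations. Let $\fP$ be the smooth stack of quadruples
$(C,p,\mathcal{L},\sigma)$. Here $(C,p)$ is a prestable pointed curve of
genus zero, $\mathcal{L}$ is a line bundle of non-negative degree on each
component, and $\sigma$ is a section with $\sigma(p)=0$. Let
$\fG_m\subset\fP$ be the closure of the locus where $C$ is smooth,
$\sigma\ne0$ and $\ord_p\sigma\ge m$. It has codimension $m-1$.

An equation of $Y$ gives a morphism $\ev^{-1}(Y)\to\fP$. For a hyperplane
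in a projective space this morphism is smooth, and the inverse image of
$\fG_m$ is Gathmann's space \cite[Proposition 1.14]{Ga}. The general case
is pulled back from this one \cite[Definition 1.18]{Ga}. So
$[\Mbar_{(m)}(\gamma)]^{virt}$ is the refined pull-back \cite{Kr} of
$[\fG_m]$ to the smooth stack $\ev^{-1}(Y)$.

\begin{lem}\label{lem:factor}
Suppose that, in a family,
$(\mathcal{L},\sigma)=(\mathcal{L}_0\otimes\mathcal{L}_1,\sigma_0\sigma_1)$,
where the $\mathcal{L}_i$ have non-negative multidegrees, $\sigma_0(p)=0$,
and $\sigma_0,\sigma_1$ have no common zeros. Then $\sigma$ and $\sigma_0$
give the same pull-back of $[\fG_m]$.
\end{lem}

\begin{proof}
The stack of all such data has two morphisms to $\fP$, given by $\sigma_0$
and by $\sigma$. The first is clearly smooth. The second is smooth because
of the exact sequence
$0\to\OO_C\to\mathcal{L}_0\oplus\mathcal{L}_1\to\mathcal{L}\to0$ and the
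vanishing of $H^1(\OO_C)$. Since $\sigma_1(p)\ne0$, the two inverse images
of $\fG_m$ are the closure of the same locus.
\end{proof}

For $k\ge1$ and $w\ge2$ we put
\[
\mu(k,w):=\frac1{k^2}\binom{k(w-1)-1}{k-1}.
\]

\begin{thm}[{\cite[Proposition 6.1]{GPS}}]\label{thm:GPS}
Let $D$ be a smooth very ample curve on a smooth projective surface. Let
$C$ be a smooth rational curve with $C^2=w-2$, which meets $D$ at a single
point, with contact order $w$. Then the covers of $C$ of degree $k$
contribute $\mu(k,w)$ to the degree of $[\Mbar_{(kw)}(k[C])]^{virt}$.
\end{thm}

The statement in \cite{GPS} uses J.~Li's space of relative maps. In genus
zero its virtual class pushes forward to Gathmann's \cite{GaH}.

\section{Hyperosculating Curves}\label{sec:H}

In this section $\gamma\le\beta$ and $w=w_\gamma$. Let $\HH_\gamma$ be the
variety of pairs $(f,j)$, where $f\in M^*_\gamma$ has multiplicity $1$ and
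hyperosculates $j$. If $M^*_\gamma\ne\emptyset$, then \eqref{eq:count}
shows that $\HH_\gamma$ is smooth and irreducible of dimension $\dim\J-1$.

\begin{defn}
Let $f$ be an immersion with normal bundle $N_f$. Let $\lambda$ be a germ
at $p$ of a section of $N_f^\vee$, given at least modulo $t^{w-1}$. We say
that $\lambda$ is \emph{nondegenerate} if $\lambda(p)\ne0$, and $v=0$ is
the only section $v\in H^0(N_f(-p))$ with $\lambda(v)=O(t^{w-1})$.
\end{defn}

This is a Zariski open condition. If $f$ hyperosculates $\{g=0\}$, then
$dg(f')=O(t^{w-1})$. So $dg$ defines such a germ modulo $t^{w-1}$.

\begin{prop}\label{prop:divisor}
Let $(f,j)$ be a general point of $\HH_\gamma$, with $j=\{g=0\}$. Then $f$
is an immersion, the contact order is exactly $w$, and $dg$ is
nondegenerate. The subvariety $R_\gamma$ is a prime divisor. If
$\ord_p(\eta\circ f)=w-1$, then the curve $s\mapsto\{g+s\eta=0\}$ is
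transverse to $R_\gamma$ at $s=0$.
\end{prop}

\begin{proof}
The tangent space to the space of unpointed maps is $H^0(N_f)$. By the
first step in the proof of Lemma \ref{lem:span}, a general $f$ has no
torsion in $N_f$. So it is an immersion. The claim on the contact order
follows from \eqref{eq:count}.

Write $N_f=\bigoplus_{i=1}^{r-1}\OO(n_i)$, with $n_i\ge0$ and
$\sum n_i=w-2$. The covector
\begin{equation}\label{eq:lambda}
\lambda_0:=(1,\,t^{n_1},\,t^{n_1+n_2},\dots)
\end{equation}
maps $H^0(N_f(-p))$ isomorphically onto $\langle t,\dots,t^{w-2}\rangle$.
So it is nondegenerate. It is the differential of a local function
vanishing on the germ of $f$ at $p$. Hence $dg$ is nondegenerate at a
general point of $\HH_\gamma$.

The tangent vectors to $\HH_\gamma$ which keep $f(p)$ fixed are given by
pairs $(v,\eta)$, where $v\in H^0(N_f(-p))$ and
$dg(v)+\eta\circ f=O(t^w)$. If $\eta\circ f=O(t^{w-1})$, nondegeneracy
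gives $v=0$, and then $\eta\circ f=O(t^w)$. So $\HH_\gamma\to\J$ is
generically an immersion. The remaining claims follow.
\end{proof}

We now turn to singular branches. The first step is a finiteness statement.

\begin{lem}\label{lem:finite}
Let $a\geq1$ and $1\le m\le w$, with $a+m\ge w$. Let
$\T\subset M^*_\gamma\times\J$ be an irreducible, locally closed,
$G$-stable set of pairs with multiplicity at least $a$ and contact order
at least $m$. If the image of $\T$ in $\J$ has codimension at most $1$,
then $\T$ is generically finite over its image.
\end{lem}

\begin{proof}
Suppose not. If the image is dense, replace $\T$ by a component of the
inverse image of a general hypersurface section of $\J$ of large degree,
dominating that section. In either case, the closure $Z$ of the image is
now a prime divisor which contains no fibre of $\J\to X$.

Every irreducible component $F$ of a fibre of $\T\to Z$ has positive
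dimension. The closure $\Pi_F$ of the union of its curves is therefore
irreducible of dimension at least $2$. The varieties $\Pi_F$ belong to
finitely many algebraic families, each of dimension at most $\dim\J$.

Fix $\nu>\dim\J$. Let $L$ be a very ample line bundle which generates
$K$-jets at any $\nu$ distinct points, and such that $K_X+L$ is ample. Let
$Y\in|L|$ be general, and put $Y':=j_Y^{-1}(Z)$. We claim that
\begin{equation}\label{eq:small}
\dim(\Pi_F\cap Y')<\dim\Pi_F-1\qquad\text{for every }F.
\end{equation}
The $\nu$-tuples of distinct points lying on some $\Pi_F$ of dimension $k$
form a set of dimension at most $\dim\J+\nu k$. The condition that a given
point lies in $Y'$ has codimension $2$ in $|L|$, and these conditions are
independent at $\nu$ points. So, for general $Y$, the tuples in this set
which are contained in $Y'$ have dimension at most
\[
\dim\J+\nu(k-2)<\nu(k-1).
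\]
This proves \eqref{eq:small}.

The pairs $(Y,x)$ with $j_Y(x)$ in the image of $\T$ form a set of
dimension $\dim|L|+r-2$. For a general such pair $Y'\ne Y$, by the
independence of jets at two points. So this set dominates $|L|$. Hence
$\T\times_{\J}Y$ has an irreducible component $\mathcal{B}$ which
dominates a component $Y'_0$ of $Y'$ of dimension $r-2$.

Near a general point of $Y'_0$, choose coordinates $g,u,\dots$ on $X$
with $Y=\{g=0\}$ and $Y'_0=\{g=u=0\}$. Along $\mathcal{B}$ we have
$g\circ f=O(t^m)$ and $u\circ f=O(t^a)$. The same estimates hold for the
derivatives in the directions of $\mathcal{B}$, while the derivative in
$t$ loses one order. So every determinant $\Delta$ of this family is
$O(t^{m+a-1})$, and it vanishes by \eqref{eq:det}.

It follows that the closure $\Sigma$ of the union of the curves of
$\mathcal{B}$ has dimension at most $r-1$. It is irreducible, and
$\Sigma\ne Y$ because $Y$ is of general type. Thus
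$\dim(\Sigma\cap Y)\le r-2$, and $\Sigma\cap Y$ coincides with $Y'_0$ near
a general point of $Y'_0$.

Take a general point of $\mathcal{B}$, lying over $x\in Y'_0$, and a fibre
component $F$ through it. Then $x\in\Pi_F\subset\Sigma$. At $x$, the
intersection $\Pi_F\cap Y$ has dimension at least $\dim\Pi_F-1$, and it is
contained in $Y'_0$. This contradicts \eqref{eq:small}.
\end{proof}

\begin{prop}\label{prop:singular}
The jets hyperosculated by a branch of class $\gamma$ and multiplicity at
least $2$ form a set of codimension at least $2$ in $\J$.
\end{prop}

\begin{proof}
Suppose not. We stratify $M^*_\gamma$ by the set $\Gamma(f)\cap[0,w)$. We
get a smooth irreducible $G$-stable subvariety $S$, on which this set and
the multiplicity $a\ge2$ are constant, such that the jets hyperosculated
by members of $S$ have codimension at most $1$. By \eqref{eq:count},
\begin{equation}\label{eq:dimS}
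\dim S\ge e_w+r-2 .
\end{equation}
The globally generated bundle $f^*T_X$ has degree $w$ and contains
$\OO(a+1)$. So $a<w$.

\emph{Step 1: all the elements of $\Gamma(f)\cap[0,w)$ are multiples of
$a$.} Let $\T$ be the set of pairs $(f,j)$ with $f\in S$ and contact order
at least $w-a$. It is irreducible and $G$-stable, and its image in $\J$
has codimension at most $1$. By \eqref{eq:count} and \eqref{eq:dimS},
\[
\dim\T\ge\dim\J-1+e_w-e_{w-a}.
\]
Lemma \ref{lem:finite} gives $\dim\T\le\dim\J$. So $\Gamma(f)$ has at most
one element in $[w-a,w)$. Since $\Gamma(f)$ is stable under adding $a$,
every residue class modulo $a$ which occurs in $\Gamma(f)\cap[0,w)$ also
occurs in that interval. The claim follows.

\emph{Step 2: the determinants.} Let $f\in S$ be general, and let
$f_\tau$ be the nearby members of $S$. Choose coordinates
$u,z_1,\dots,z_{r-1}$ centred at $f(p)$, with $\ord_p(u\circ f)=a$. By
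Step 1, we may subtract from $z_i\circ f_\tau$ successive multiples of
powers of $u\circ f_\tau-u(f_\tau(p))$, until the order is at least $w$.
So
\[
z_i\circ f_\tau=P_i(u\circ f_\tau,\tau)+O(t^w),
\]
where $P_i$ is polynomial in the first variable and holomorphic in $\tau$.

Let $s_1,\dots,s_{r-1}$ be the derivatives of $f_\tau$ along tangent
vectors $\partial_1,\dots,\partial_{r-1}$ to $S$. In the matrix defining
$\Delta$, subtract $\partial P_i/\partial u$ times the row of $u$ from the
row of $z_i$. In the new row, the entry of $f'$ is $O(t^{w-1})$ and the
entry of $s_l$ is $\partial_lP_i+O(t^w)$. Writing $u(t)$ for $u\circ f$,
we get
\[
\Delta(s_1,\dots,s_{r-1})
=u'(t)\det\bigl((\partial_lP_i)(u(t))\bigr)+O(t^{w-1}).
\]
Modulo $t^{w-1}$, this is a linear combination of the series $u'u^{k-1}$
with $1\le ka\le w-1$. There are $e_w-1$ of them. By \eqref{eq:det}, the
determinants span a space of dimension at most $e_w-1$.

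On the other hand, a curve has only finitely many singular branches, so
Lemma \ref{lem:span} applies to $S$. Together with \eqref{eq:dimS}, it
shows that the determinants span a space of dimension at least $e_w$.
This is a contradiction.
\end{proof}

\begin{prop}\label{prop:unique}
Outside a closed subset of $\J$ of codimension at least $2$, every jet
$\{g=0\}$ is hyperosculated by at most one branch of class at most
$\beta$. If this branch exists and has class $\gamma$, then it is an
immersion, its contact order is $w_\gamma$, and $dg$ is nondegenerate.
\end{prop}

\begin{proof}
By Propositions \ref{prop:divisor} and \ref{prop:singular}, only
uniqueness is left. Suppose that a general $j\in R_\gamma$ is
hyperosculated by $f\in M^*_\gamma$ and by a different branch
$\tilde f\in M^*_{\tilde\gamma}$. Then $R_{\tilde\gamma}=R_\gamma$, and
the two pairs are general points of $\HH_\gamma$ and
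$\HH_{\tilde\gamma}$.

Put $\tilde w=w_{\tilde\gamma}$. The variations of $g$ by elements of
$\mathfrak{a}_{\tilde w}(\tilde f)$ are tangent to $R_\gamma$. If this
ideal were not contained in $\mathfrak{a}_w(f)$, it would contain an
element of order exactly $w-1$ along $f$. This is excluded by Proposition
\ref{prop:divisor}. By symmetry the two ideals are equal, and
$\tilde w=w$.

So a general branch $f$ has a partner $\tilde f\neq f$ with the same ideal
$\mathfrak{a}_w$. Choose coordinates $(u,z)$ in which the germ of $f$ is
the $u$-axis. Move the marked point of $f$ to $u=\tau$, and choose
partners $\tilde f_\tau$ holomorphically in $\tau$. Locally they are
graphs
\[
z=\Phi(u,\tau)=O\bigl((u-\tau)^w\bigr).
\]
The derivative $\partial\Phi/\partial\tau$ is the germ of a global section
of $N_{\tilde f_\tau}$, and it vanishes to order at least $w-1$. This
bundle is globally generated of degree $w-2$, so the section is zero.
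Hence $\Phi$ does not depend on $\tau$. It follows that $\Phi=0$ and
$\tilde f=f$, a contradiction.
\end{proof}

Theorem \ref{thm:main}(1) is now proved.

\begin{proof}[Proof of Theorem \ref{thm:ruled}]
We first show that every $j\in R_\beta$ is hyperosculated by a branch of
some class $\gamma\le\beta$. Choose a one-parameter family
$(f_\tau,\{g_\tau=0\})$ in $\HH_\beta$, with $g_\tau$ converging to an
equation $g$ of $j$. Let $f_0$ be the stable limit of $f_\tau$. Consider
the non-constant components meeting the connected component of
$f_0^{-1}(f_0(p))$ which contains $p$. They are covers, of degrees $k_i$,
of branches of classes $\gamma_i$, with $\sum k_i\gamma_i\le\beta$. If
none of these branches hyperosculates $j$, then the orders of
$g\circ f_0$ on these components add up to at most
$\sum k_i(w_{\gamma_i}-1)<w_\beta$. This contradicts the argument
principle, because $g_\tau\circ f_\tau$ has a zero of order at least
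$w_\beta$ at $p$.

Suppose now that $j_Y(Y)\subset R_\beta$. Then there is an irreducible
family of branches of some class $\gamma$, hyperosculating $Y$, whose
marked points dominate $Y$. Since $Y$ is not uniruled, the general member
has a finite contact order $m\ge w_\gamma$. Choose tangent vectors
$s_1,\dots,s_{r-1}$ to the family such that the $s_i(p)$ form a basis of
$T_{f(p)}Y$. For a local equation $g$ of $Y$, we have $dg(s_i)=O(t^m)$,
while $dg(f')$ has order exactly $m-1$. So $\Delta(s_1,\dots,s_{r-1})$ has
order exactly $m-1$, which contradicts \eqref{eq:det}.

Finally, a rational curve of class $\beta$ contained in $Y$ hyperosculates
$Y$ at each of its smooth points. So it lies in $j_Y^{-1}(R_\beta)$.
\end{proof}

\section{Recursive Formula}\label{sec:R}

From now on $L$ is a line bundle on $X$ which is sufficiently ample with
respect to $\beta$. In particular it generates $K$-jets, and the sections
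vanishing on some rational curve of class at most $\beta$ have large
codimension. We first compare Gathmann's class with the divisors
$R_\gamma$.

\begin{prop}\label{prop:covers}
For a general $Y\in|L|$ we have, in $H^2(Y,\Q)$,
\[
\ev_*[\Mbar_{(w_\beta)}(\beta)]^{virt}
=\sum_{k\gamma=\beta}\mu(k,w_\gamma)\,j_Y^*[R_\gamma].
\]
\end{prop}

We will deform the contribution of the covers of one branch to the
situation of Theorem \ref{thm:GPS}. Fix $k\ge1$ and a general branch $f$
of class $\gamma$. Put $w=w_\gamma$ and $x=f(p)$, and let
$M:=\ev^{-1}(x)\subset\Mbar_{0,1}(X,k\gamma)$. Let $\CC\subset M$ be the
smooth closed substack of maps $f\circ\phi$, where $\phi$ is a stable map
of degree $k$ to $\PP^1$ sending the marked point to $t=0$. Its normal
bundle $E$ has fibres $H^0(\phi^*N_f(-p))$. Let $\CC_0\subset\CC$ be the
closed locus where $\phi^{-1}(0)$ is connected. There every non-constant
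component is totally ramified over $0$.

We consider three kinds of morphisms to $\fP$. In each, $s$ is the
coordinate on $\Aff^1$.
\begin{enumerate}
\item[(a)] Take sections $g,\eta$ of $L$, of orders $w$ and $w-1$ along
$f$ at $p$, with $dg$ nondegenerate. The pull-back $\sigma$ of $g+s\eta$
defines $M\times\Aff^1\to\fP$.
\item[(b)] Take sections $g,\eta$ of $f^*L$, of orders $w$ and $w-1$ at
$p$, and a homomorphism $\lambda:N_f\to f^*L$ which is nondegenerate at
$p$. For $v\in E_\phi$, the section
$\sigma=\phi^*g+s\,\phi^*\eta+\lambda(v)$ defines $E\times\Aff^1\to\fP$.
\item[(c)] Take $g,\eta$ as in (a), and a section $g_1$ of $L$ vanishing
on $f(\PP^1)$ with $dg_1$ nondegenerate. Let $\mathcal{M}$ be the
deformation of $M$ to the normal bundle $E$, with small parameter
$\epsilon$. The pull-back $\sigma$ of $g_1/\epsilon+g+s\eta$ is regular,
and it defines $\mathcal{M}\times\Aff^1\to\fP$.
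\end{enumerate}
The section $g_1$ exists because $x$ is a smooth point of $f(\PP^1)$ and
$L$ is sufficiently ample. The family (c) is of kind (a) for
$\epsilon\ne0$. It is of kind (b), with $\lambda=dg_1$, for $\epsilon=0$.

\begin{lem}\label{lem:rigid}
Consider a family of data of kind (a), a family of data of kind (b), or
the family (c), over a smooth base $T$. Then $\CC_0\times\{s=0\}\times T$
is open and closed in the inverse image of $\fG_{kw}$.
\end{lem}

\begin{proof}
The inverse image meets $\mathcal{N}:=\CC\times\{s=0\}\times T$ exactly in
this locus. Suppose that it contains an arc which starts at a point of the
locus, given by a cover $\phi_0$, and which is not contained in
$\mathcal{N}$. Let $(v,s)\ne0$ be the leading term of the arc in the
directions normal to $\mathcal{N}$.

Near $\phi_0^{-1}(0)$ there is a holomorphic function $\phi$ on the
universal curve, which vanishes at the marked point and restricts to the
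universal cover over $\mathcal{N}$. In cases (a) and (c) we pull back a
local function on $X$ which restricts to $t$ on $f$. After trivializing
the line bundle we can write
\[
\sigma=e\,\phi^w+\sigma',
\]
where $e$ is a unit and $\sigma'$ vanishes over $\mathcal{N}$. The leading
term of $\sigma'$ along the arc is
$\kappa:=\lambda(v)+s\,\phi_0^*\eta$, with $\lambda$ nondegenerate.

For a curve of the arc, let $U$ be the region $|\phi|<\delta$, with
$\delta$ small and fixed. The winding number of $\sigma$ on $\partial U$
is $kw$. Since the arc maps to $\fG_{kw}$, all the zeros of $\sigma$ on
the non-compact components of $U$ lie in the connected component of
$\{\sigma=0\}$ containing $p$. This is $p$ or a compact tree, so $\phi$
vanishes on it. Hence, for every holomorphic function $\theta$ on $U$, the
form $\theta\phi\,d\log(\sigma/e\phi^w)$ is holomorphic on each
non-compact component. Integrating by parts, we get
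\[
\int_{\partial U}\log\Bigl(1+\frac{\sigma'}{e\phi^w}\Bigr)\,
d(\theta\phi)=0 .
\]
Holomorphic functions near $\phi_0^{-1}(0)$ on the central curve extend to
the family, because the curves have genus zero. Taking the leading term
along the arc, we find on the central curve
\begin{equation}\label{eq:res}
\int_{\partial U}\frac{\kappa}{e\phi_0^w}\,d(\theta\phi_0)=0
\qquad\text{for all }\theta.
\end{equation}

Fix a non-constant component, with a local coordinate $z$ at the zero of
$\phi_0$. Take $\theta=z^i$ on this component, with $i\ge1$, and
$\theta=0$ elsewhere. Then \eqref{eq:res} shows that $\kappa$ is divisible
by $\phi_0^{w-1}$ on this component. Hence so is $\lambda(v)$. In other
words, $v$ restricts to a section of $\phi_0^*N'$, where
$N':=\ker(\lambda:N_f\to\OO/t^{w-1})$.

The bundle $N'':=N'\cap N_f(-p)$ has degree $1-r$, and it has no sections
by nondegeneracy. So $N''\cong\OO(-1)^{r-1}$. Since $N'$ has colength $1$
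in $N''(p)$, we get $N'\cong\OO^{r-2}\oplus\OO(-1)$. Therefore, on our
component, $v$ is the pull-back of a section of $N'$. But $v$ vanishes at
the marked point, hence on all of $\phi_0^{-1}(0)$. So that section lies
in $H^0(N'')=0$.

This proves that $v=0$. Now \eqref{eq:res} with $\theta=1$ gives $s=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:covers}]
Let $\U$ be the variety of pairs $(g,x)$, with $g\in H^0(X,L)$, $g(x)=0$
and $dg(x)\ne0$. The map $\U\to\J$ is smooth and surjective, with
irreducible fibres. Pull $[\fG_{w_\beta}]$ back to
$\U\times_X\Mbar_{0,1}(X,\beta)$ and push it forward to $\U$. We get a
divisor class, whose restriction to a general $Y$ is the left hand side of
the proposition.

To find its support we may discard subsets of codimension $2$. So we
assume that $g$ vanishes on no rational curve of class at most $\beta$,
and that Proposition \ref{prop:unique} applies to its jet at $x$. Then a
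cover of degree $k_i$ of a branch of class $\gamma_i$ has contact order at
most $k_iw_{\gamma_i}$ at $x$. Equality holds only if the branch
hyperosculates and the cover is totally ramified. Hence a stable map of
class $\beta$ over $\fG_{w_\beta}$ is a cover of the unique
hyperosculating branch, and it lies in $\CC_0$.

So our class is represented by a combination of the inverse images of the
$R_\gamma$ with $k\gamma=\beta$. We compute the coefficient of $R_\gamma$
on the transverse curve $g+s\eta$ of Proposition \ref{prop:divisor}. It is
the degree of the part supported on $\CC_0$ of the pull-back of
$[\fG_{kw}]$ by a morphism of kind (a).

The stack $\CC_0$ is proper. So, by Lemma \ref{lem:rigid}, this degree is
constant in connected families. Using (c), we pass to a morphism of kind
(b). The data of kind (b) form a Zariski open subset of a vector space.
We may therefore take
\[
g=\rho\,t^w,\qquad \eta=\rho\,t^{w-1},\qquad\lambda=\rho\,\lambda_0 .
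\]
Here $\lambda_0:N_f\to\OO(w-2)\subset\OO(w)$ is given by
\eqref{eq:lambda}, and $\rho$ is a section of $f^*L\otimes\OO(-w)$ with
$\rho(0)\ne0$. By Lemma \ref{lem:factor} we may drop the factor $\rho$.

The map $E_\phi\to H^0(\phi^*\OO(w-2)(-p))$ induced by $\lambda_0$ is
injective for $\phi\in\CC_0$, as in the proof of Lemma \ref{lem:rigid}.
Both spaces have dimension $k(w-2)$, so it is an isomorphism near $\CC_0$.
We are left with the stable maps to the total space of $\OO(w-2)$ which
send $p$ to the origin, and with the curves
\[
D_s:=\{v+t^w+s\,t^{w-1}=0\},
\]
where $v$ is now the fibre coordinate.

Compactify the total space to the Hirzebruch surface $\mathbb{F}_{w-2}$.
The closure of $D_0$ is smooth and very ample. It meets the zero section
only at the origin, with contact order $w$. The automorphism
\[
(t,v)\longmapsto
\Bigl(t+c,\ v-\sum_{i\ge2}\binom wi c^it^{w-i}\Bigr)
\]
maps $D_{wc}$ to $D_0$, and it maps the origin to the point of $D_0$ with
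$t=c$. So moving $s$ amounts to moving the marked point along $D_0$. By
Theorem \ref{thm:GPS}, the degree is $\mu(k,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $Y\in|L|$ be general. We work in $H^*(Y,\Q)$, and we keep only the
monomials $q^\gamma$ with $\gamma\le\beta$, together with the constant
term. Put
\[
F_m:=\sum_\gamma q^\gamma\,
\ev_*\Bigl(\frac1{1-\psi}[\Mbar_{(m)}(\gamma)]^{virt}\Bigr),\qquad
W:=\sum_{\gamma,\,m\ge1}m\,q^\gamma\xi^m\,
\ev_*[\Mbar_{(m)}(\gamma)]^{virt}.
\]
Multiply the identity of Theorem \ref{thm:Ga} by $(1-\psi)^{-1}$ and push
it forward to $Y$. Since $\int_{\Mbar_{0,l+1}}\psi^{l-2}=1$, we get
\[
(y+m)F_m-[\xi^m]W=F_{m+1}+[\xi^m](e^W-1-W).
\]
That is, $(y+m)F_m=F_{m+1}+[\xi^m]e^W$. We have $F_m=0$ for large $m$, and
$F_1=\sum q^\gamma I_\gamma|_Y$. Therefore
\begin{equation}\label{eq:exp}
I_\beta|_Y=\sum_{m\ge1}\frac{[q^\beta\xi^m]\,e^W}{(y+1)\cdots(y+m)} .
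\end{equation}

The coefficient of $q^\gamma\xi^m$ in $W$ has codimension $m-w_\gamma+1$.
Call it $A_\gamma$ when $m=w_\gamma-1$. When $m=w_\gamma$, it is the
restriction to $Y$ of the coefficient of $q^\gamma$ in $B$, by Proposition
\ref{prop:covers}. Modulo $y^2$, the inverse of $(y+1)\cdots(y+m)$ is
$(1-H_my)/m!$.

Put $w=w_\beta$. The parts of \eqref{eq:exp} of codimension $0$ and $1$,
multiplied by $w!$, are
\begin{align*}
w!\,c_\beta&=[q^\beta]\sum_{i=0}^w\binom wiA^i,\\
w!\,c'_\beta&=[q^\beta]\sum_{i=0}^w\binom wiA^i\,(B-H_{w-i}\,y).
\end{align*}
The first line is \eqref{eq:A}. Differentiating the binomial series with
respect to the exponent gives
\[
\sum_{i=0}^w\binom wi(H_w-H_{w-i})A^i\equiv(1+A)^w\log(1+A)
\pmod{A^{w+1}} .
\]
The series $A^{w+1}$ does not contribute to the coefficient of $q^\beta$.
So the second line is the restriction of \eqref{eq:main} to $Y$.

Let $ay+b$, with $b\in H^2(X,\Q)$, be the difference of the two sides of
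\eqref{eq:main}. We have proved that $L\cdot(aL+b)=0$ in $H^4(X,\Q)$ for
every sufficiently ample $L$. As a polynomial identity, this holds for all
$L\in H^2(X,\Q)$. Since $r\ge2$, it gives $a=0$ and $b=0$.
\end{proof}

\section{Applications}\label{sec:App}

Let $X=\PP^r$, and let $\beta$ be the class of degree $n$. Then
$w_\beta=(r+1)n$ and $I_n=\prod_{i=1}^n(h+i)^{-r-1}$ by \cite{Gi}. So
\[
c_n=\frac1{(n!)^{r+1}},\qquad c'_n=-(r+1)H_n\,c_n\,h .
\]
By Theorem \ref{thm:ruled}, the rational curves of degree $n$ on a smooth
hypersurface $Y$ of degree $d\ge r+1$ lie in a divisor of the linear
system $|\OO_Y(a_nd-b_n)|$. For $r=3$, comparing degrees gives the bound
of Corollary \ref{cor:bound}.

If $Y$ is general of degree $d\ge(r+1)n$, this divisor is reduced. Indeed,
we can take $K=(r+1)n$, and then the map from pointed hypersurfaces of
degree $d$ to $\J$ is smooth. By Theorem \ref{thm:main}(1), the number
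$d(a_nd-b_n)$ is then exactly the degree of the divisorial part of the
locus where $Y$ has a hyperosculating curve of degree $n$.

The degree of this locus is exact, but we do not claim that the resulting
bound on the number of curves is sharp. For conics on a quartic surface it
gives $1600$, to be compared with Degtyarev's example with $800$ conics
\cite{De}.

\subsection{Computational aspects}

For $n=1$ we have $A_1=r!$, and \eqref{eq:main} gives
\[
[R_1]=r!\,H_r\,y-(r+1)!\,h,
\]
which is the formula of \cite{BDSW}.

\begin{example}
We compute the class for conics in $\PP^3$. We have $A_1=6$ and
$8A_2+28A_1^2=8!/16=2520$. So $A_2=189=7\cdot27$, which recovers Darboux's
number. Write $B+y\log(1+A)=\sum\Lambda_nq^n$. Equation \eqref{eq:main}
gives
\[
\Lambda_1=50y-96h,\qquad \Lambda_2+48\Lambda_1=6849y-15120h .
\]
The coefficient of $q^2$ in $\log(1+A)$ is $171$. So the coefficient of
$q^2$ in $B$ is
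\[
8[R_2]+10[R_1]=4278y-10512h .
\]
Since $[R_1]=11y-24h$, we get $[R_2]=521y-1284h$.
\end{example}

The first values are listed below.
\[
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{\PP^2}&\multicolumn{2}{c}{\PP^3}\\
n&A_n&a_nd-b_n&A_n&a_nd-b_n\\\hline
1&2&3d-6&6&11d-24\\
2&5&12d-27&189&521d-1284\\
3&32&114d-264&14366&48392d-125568
\end{array}
\]
The table contains the three classical formulas. As a further check, on a
smooth plane cubic the case $n=3$ gives a divisor of degree
$234=9\cdot2+72\cdot3$. This agrees with \cite{Ta}: a general cubic has
two hyperosculating rational cubics at each flex, and three at each of the
other $72$ points of order $9$.

\end{document}
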